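\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\R}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\rr}{\mathrm r}
\newcommand{\ee}{\mathrm e}
\newcommand{\Nt}{n_\mathrm t}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cS}{\mathcal S}
\newcommand{\lamax}{\lambda_{\max}}

\begin{document}

\title{Secure Transmission with Multiple Antennas at the Quantum Limit:\\ An Exact Blocking Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multi-antenna Gaussian wiretap channel when both the receiver and the eavesdropper may perform any measurement that quantum mechanics allows. For a sender that modulates classical amplitudes, we determine exactly when the secrecy capacity vanishes. The criterion is a one-parameter family of generalized eigenvalue inequalities. It holds for any numbers of antennas and any thermal noise covariance at the receiver, provided, for example, that the eavesdropper's noise is white or her channel matrix has full row rank. With white noises of $N_\rr$ and $N_\ee$ photons, secure communication is impossible if and only if the largest generalized eigenvalue of the two channels is at most the smaller of $(N_\rr+1)/(N_\ee+1)$ and $\sqrt{N_\rr(N_\rr+1)/(N_\ee(N_\ee+1))}$. In contrast to the classical case, an eavesdropper can block a receiver that she cannot simulate, and two passive thermal-loss links of zero secrecy capacity can have positive secrecy capacity together. We also evaluate the capacity under a checkable condition. The classical MISOME formula is recovered as the high-temperature limit.
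\end{abstract}

\section{Introduction}

Physical layer security promises protection that rests on the channel alone, whatever processing the eavesdropper can afford. For antenna arrays, Khisti and Wornell \cite{KW1} made this promise quantitative within the wiretap framework of \cite{Wyner,CK}. They found the secrecy capacity of the multi-input, single-output, multi-eavesdropper (MISOME) channel, and the case of a multi-antenna receiver followed \cite{KW2,OH,LS}.

These results say precisely when an eavesdropper blocks secure communication. She does so when a generalized eigenvalue of the two channels is at most one, which is also when she can simulate the receiver. In a large MISOME system this takes two eavesdropper antennas per sender antenna.

That theory does restrict the eavesdropper, since it fixes the way she measures the incident field. Without this restriction the outputs are quantum states, and much less is known. Capacity results are available for pure loss \cite{GSE,WSCW,WQ} and, recently, for low thermal noise \cite{Pir}, with the eavesdropper holding the entire environment. In general only a multi-letter formula is known \cite{Dev,CWY}. A single letter does not suffice even for classical inputs \cite{TBR}, and non-Gaussian inputs can give positive rates where Gaussian ones do not \cite{Mele}. Deciding whether the capacity is zero therefore requires comparing two channels at every blocklength \cite{Wat,HRF}.

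In this paper we solve that problem for multi-antenna thermal channels with classical modulation, under a regularity condition that includes every eavesdropper with white noise. The answer is a single-letter criterion, and it is strictly weaker than degradedness.

The converse rests on a new way of comparing channels. Zhu and Wang \cite{ZW1} showed that the capacity vanishes if the eavesdropper can estimate every receiver observable without bias and with no larger variance, even jointly with a reference system; see also \cite{Hir}. It also vanishes if she can simulate the transpose of the receiver's state \cite{BDHM,ZW2}. We follow \cite{ZW1} in using unbiased estimators and the Hessian of relative entropy. However, we compare her second moments with the nonlinear quantities $\tr\rho^{1-s}R\rho^sR^\dagger$, and pass to arbitrary codes by Lieb's concavity theorem. The earlier mechanisms correspond to $s=0$ and $s=1$. An explicit parity code then shows that the values $0\le s\le1$ account for every blocked channel in our class.

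Two channels that are blocked for different values of $s$ are not blocked jointly. Such superactivation is known for the quantum capacity of Gaussian channels \cite{SSY}, and was recently found for the private capacity of finite-dimensional channels \cite{ZW2,UHE}. We obtain it for passive Gaussian wiretap channels driven by laser light, and characterize when it occurs.

Section~\ref{sec:not} collects notation and preliminaries, and Section~\ref{sec:model} gives the model. The results are stated in Section~\ref{sec:res}. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the two halves of the criterion, Section~\ref{sec:cons} derives its consequences, and Section~\ref{sec:cap} treats the capacity. Section~\ref{sec:end} lists what remains open.

\section{Notation}\label{sec:not}

Logarithms are natural, $D(\cdot\|\cdot)$ is quantum relative entropy, and $\R X=(X+X^\dagger)/2$. For positive semidefinite matrices, the generalized eigenvalue $\lamax(A,B)$ is the least $\lambda\ge0$ with $A\preceq\lambda B$, or $\infty$ if there is none. We write
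\[
g(t)=(t+1)\ln(t+1)-t\ln t,\qquad \ell(t)=g'(t)=\ln(1+1/t).
\]

Consider $m$ bosonic modes with annihilation operators $a=(a_1,\dots,a_m)^{\mathrm T}$. The Weyl operators are $V(\xi)=\exp(a^\dagger\xi-\xi^\dagger a)$, $\xi\in\mathbb C^m$. A \emph{Weyl polynomial} is a finite linear combination of them.

For an $m\times m$ matrix $N\succ0$, the displaced thermal state $\tau(\alpha,N)$ is the mixture of coherent states $|z\rangle\langle z|$ with $z\sim\CN(\alpha,N)$. It is faithful (has no zero eigenvalue), its entropy is $\tr g(N)$, and
\begin{equation}\label{eq:logtau}
-\ln\tau(0,N)=a^\dagger\ell(N)a+\ln\det(I+N).
\end{equation}
For $0\le s\le1$ we put
\[
N^{[s]}=(N+I)^{1-s}N^s .
\]

\subsection{Preliminaries: Quadratic Forms of a State}

Let $\rho=\sum_ip_i|i\rangle\langle i|$ be a faithful state, let $X$ be trace class, and let $0<\mathsf m(u,v)\le u+v$. Define
\[
Q_{\mathsf m}(X;\rho)=\sum_{i,j}\frac{|X_{ij}|^2}{\mathsf m(p_i,p_j)}\in[0,\infty].
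\]
We use the means $\mathsf A_t=tu+(1-t)v$, $\mathsf G_t=u^tv^{1-t}$ and $\mathsf L=(u-v)/\ln(u/v)$. They satisfy
\begin{equation}\label{eq:means}
\mathsf L=\int_0^1\mathsf G_t\,dt=\sqrt{uv}\,\frac{\sinh z}{z},\quad z=\tfrac12\ln\frac uv,
\qquad\qquad \frac1{\mathsf L}=\int_0^1\frac{dt}{\mathsf A_t}.
\end{equation}
The next two facts are standard in finite dimensions \cite{LR,GR}. Appendix~\ref{app:facts} extends them to our setting.

\begin{fact}[Variational Characterization]\label{f:var}
For Hermitian $X$,
\[
Q_{\mathsf m}(X;\rho)=\sup_R\Big\{2\R\tr XR-\sum_{i,j}\mathsf m(p_i,p_j)|R_{ij}|^2\Big\}.
\]
The supremum may be taken over all bounded operators or only over Weyl polynomials.
\end{fact}

For $\mathsf m=\mathsf A_t$ the sum equals $t\tr\rho RR^\dagger+(1-t)\tr\rho R^\dagger R$, which is linear in $\rho$. Hence, for Hermitian $X$,
\begin{equation}\label{eq:anti}
\rho\succeq c\rho'\quad\Longrightarrow\quad Q_{\mathsf L}(X;\rho)\le c^{-1}Q_{\mathsf L}(X;\rho').
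\end{equation}

\begin{fact}[Relative Entropy]\label{f:rel}
For faithful states,
\[
D(\rho\|\rho')=\int_0^1(1-u)\,Q_{\mathsf L}\big(\rho-\rho';\,u\rho+(1-u)\rho'\big)\,du\le Q_{\mathsf L}(\rho-\rho';\rho').
\]
\end{fact}

\begin{fact}[Lieb Concavity \cite{Lieb}]\label{f:lieb}
For bounded $R$ and $0\le s\le1$, the map $\rho\mapsto\tr\rho^{1-s}R\rho^sR^\dagger$ is concave on states.
\end{fact}

This map is also continuous in trace norm, by H\"older's inequality and the standard bound $\|\rho^s-\rho'^s\|_{1/s}\le\|\rho-\rho'\|_1^s$. Jensen's inequality therefore applies to arbitrary mixtures.

\section{Channel and System Model}\label{sec:model}

The sender, receiver and eavesdropper have $\Nt$, $n_\rr$ and $n_\ee$ antennas, each supporting one mode per channel use. When the sender transmits $x\in\mathbb C^{\Nt}$, the receiver's system $B$ and the eavesdropper's system $E$ are in the states
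\begin{equation}\label{eq:model}
\rho_x=\tau(H_\rr x,N_\rr),\qquad \sigma_x=\tau(H_\ee x,N_\ee).
\end{equation}
The gain matrices and the noise covariances $N_\rr,N_\ee\succ0$, measured in photons, are fixed and known to all. The channel is memoryless. Only the marginals \eqref{eq:model} matter below. As in \cite{KW1}, the eavesdropper has what reaches her antennas, not the whole environment. The noise is \emph{white} if $N_\rr$ and $N_\ee$ are multiples of the identity, and we then treat them as scalars.

A code of length $n$ maps a uniform message $W$, possibly at random, to $x^n$ with $\mathbb E\sum_t\|x(t)\|^2\le nP$. The decoder is an arbitrary joint measurement on $B^n$. For a law $\pi$ on $x^n$, the average output states are denoted $\rho_\pi$ and $\sigma_\pi$.

\begin{defn}[Secrecy Capacity]
The secrecy capacity $C(P)$ is the supremum of the rates of code sequences whose error probability and leakage $I(W;E^n)/n$ tend to zero. The channel is \emph{blocked} if $C(P)=0$.
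\end{defn}

By time sharing with silence, being blocked does not depend on $P>0$. The channel is \emph{degraded} if some quantum channel maps $\sigma_x$ to $\rho_x$ for all $x$. We use the coding theorem in the following form (see Appendix~\ref{app:facts}).

\begin{fact}[Coding Theorem \cite{Dev,CWY}]\label{f:code}
If $U$ is finite-valued and $\mathbb E\|x^k\|^2\le kP$, then $kC(P)\ge I(U;B^k)-I(U;E^k)$. Conversely, the rate of a reliable and secure code sequence is at most $\liminf_n[I(W;B^n)-I(W;E^n)]/n$.
\end{fact}

\begin{defn}
The eavesdropper is \emph{regular} if $N_\ee$ maps the range of $H_\ee$ into itself.
\end{defn}

Regularity holds for every $H_\ee$ if her noise is white, and for every $N_\ee$ if $H_\ee$ has full row rank. It is preserved when channels are used in parallel.

\section{Main Results}\label{sec:res}

\subsection{The Blocking Criterion}

Define the $\Nt\times\Nt$ matrices
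\[
J_\rr(s)=H_\rr^\dagger\big(N_\rr^{[s]}\big)^{-1}H_\rr,\qquad
J_\ee(s)=H_\ee^\dagger\big(N_\ee^{[s]}\big)^{-1}H_\ee,
\]
and the set
\begin{equation}\label{eq:S}
\cS=\big\{s\in[0,1]:\ J_\rr(s)\preceq J_\ee(0),\ \ J_\rr(1-s)\preceq J_\ee(1)\big\}.
\end{equation}
Since $J_\rr(s)$ increases with $s$, the set $\cS$ is a closed interval, possibly empty. Our main result is proved in Sections~\ref{sec:conv} and~\ref{sec:ach}.

\begin{thm}\label{t:main}
(a) If the eavesdropper is regular and $\cS\ne\emptyset$, then
\begin{equation}\label{eq:ln}
D(\rho_\pi\|\rho_\nu)\le D(\sigma_\pi\|\sigma_\nu)
\end{equation}
for every blocklength and all input laws $\pi,\nu$, and the channel is blocked.

(b) If $\cS=\emptyset$, then $C(P)>0$ for all $P>0$, whether or not the eavesdropper is regular.

Thus a channel with a regular eavesdropper is blocked if and only if
\[
\min_{0\le s\le1}\ \max\big\{\lamax\big(J_\rr(s),J_\ee(0)\big),\ \lamax\big(J_\rr(1-s),J_\ee(1)\big)\big\}\le1 .
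\]
\end{thm}

\subsection{White Noise and the Large System Limit}

For white noise let $\lambda=\lamax(H_\rr^\dagger H_\rr,H_\ee^\dagger H_\ee)$. Let $\Lambda_-$ and $\Lambda_+$ be the smaller and the larger of
\[
\frac{N_\rr+1}{N_\ee+1}\qquad\text{and}\qquad\sqrt{\frac{N_\rr(N_\rr+1)}{N_\ee(N_\ee+1)}} .
\]

\begin{corol}\label{c:white}
A channel with white noise is blocked if and only if $\lambda\le\Lambda_-$.
\end{corol}

\begin{corol}[Scaling Law]\label{c:large}
Let $n_\rr=1$, let the noise be white, and let the gains be i.i.d.\ $\CN(0,1)$. As $\Nt\to\infty$ with $n_\ee/\Nt\to\beta$, the probability that the channel is blocked tends to one if $\beta>1+1/\Lambda_-$, and to zero if $\beta<1+1/\Lambda_-$.
\end{corol}

The threshold $\beta=2$ of \cite{KW1} thus survives arbitrary quantum processing when the two noise levels agree. For a receiver with little noise, the required antenna ratio grows as $N_\rr^{-1/2}$. Simulating that receiver requires $\lambda\le N_\rr/N_\ee$, by the next theorem, and hence a ratio of order $N_\rr^{-1}$.

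\subsection{Parallel Channels}

Call a channel \emph{symmetric} if $H_\rr=H_\ee\ne0$ and $N_\rr=N_\ee$ is white. Such a channel is obviously blocked.

\begin{thm}[Superactivation]\label{t:par}
Consider channels with regular eavesdroppers.

(a) Finitely many channels used in parallel are blocked if and only if their intervals $\cS$ have a common point.

(b) A channel is degraded if and only if $0\in\cS$. Every channel that is not degraded, including every blocked one, has positive secrecy capacity in parallel with any symmetric channel.
\end{thm}

This effect does not depend on restricting the sender. Regard each map in \eqref{eq:model} as the action of a quantum Gaussian channel on the coherent state $|x\rangle$, and allow arbitrary input states, entangled across antennas and time. Theorem~\ref{t:main}(b) still applies, and the converse takes the following form.

\begin{prop}\label{p:q}
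Suppose $N_\rr-H_\rr H_\rr^\dagger\succ0$ and $N_\ee-H_\ee H_\ee^\dagger\succ0$. If the channel with gains $H_\rr,H_\ee$ and these reduced noise covariances is blocked, then the original channel has zero secrecy capacity even with arbitrary input states.
\end{prop}

\subsection{Secrecy Capacity}

Let the noise be white. A Gaussian input of covariance $K$ achieves $f(K)=f_\rr(K)-f_\ee(K)$, where
\[
f_\rr(K)=\tr\big[g(N_\rr I+H_\rr KH_\rr^\dagger)-g(N_\rr I)\big],\qquad
\nabla f_\rr(K)=H_\rr^\dagger\,\ell(N_\rr I+H_\rr KH_\rr^\dagger)H_\rr ,
\]
and $f_\ee$ is defined likewise. Every maximizer of $f$ under the power constraint satisfies, for some $\mu\ge0$, the Karush--Kuhn--Tucker conditions
\begin{equation}\label{eq:kkt}
K\succeq0,\quad \tr K\le P,\quad \mu\tr K=\mu P,\quad M:=\mu I-\nabla f(K)\succeq0,\quad MK=0 .
\end{equation}
The next two results are proved in Section~\ref{sec:cap}.

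\begin{thm}\label{t:cap}
Let $(K,\mu,M)$ satisfy \eqref{eq:kkt}. Then $C(P)=f(K)$ provided
\begin{equation}\label{eq:enh}
H_\rr^\dagger H_\rr+M/\ell(N_\rr)\succeq\Lambda_+H_\ee^\dagger H_\ee .
\end{equation}
If $N_\rr=N_\ee$ and \eqref{eq:enh} fails, then adding artificial noise achieves more than $f(K)$.
\end{thm}

\begin{corol}[MISOME Capacity]\label{c:miso}
Let $H_\rr=h^\dagger$, $N_\rr=N_\ee=N$ and $\lambda>1$. Let the unit vector $\psi$ maximize
\begin{equation}\label{eq:beam}
g\big(N+P|h^\dagger\psi|^2\big)-g\big(N+P\|H_\ee\psi\|^2\big),
\end{equation}
and define $\theta$ by $\cos\theta=|h^\dagger\psi|/\|h\|$. If $\sin^2\theta\le\ell(N)/\sinh\ell(N)$, then $C(P)$ equals \eqref{eq:beam}.
\end{corol}

The condition holds for $\theta\le73^\circ$ when $N=1$, and for $\theta\le87^\circ$ when $N=10$. Now put $P=NP'$ and let $N\to\infty$. Then $\ell(N)/\sinh\ell(N)\to1$ and $g(N+Nt)-g(N)\to\ln(1+t)$. The optimal beam stays away from $h^\perp$, because the rate stays bounded away from zero. The condition therefore holds eventually, and
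\[
C(NP')\to\ln\lamax\big(I+P'hh^\dagger,\ I+P'H_\ee^\dagger H_\ee\big),
\]
which is the formula of \cite{KW1}.

\subsection{Examples}

First take single antennas with $|H_\rr|^2=0.01$, $|H_\ee|^2=0.02$, $N_\rr=1/8$ and $N_\ee=1/3$. Both links are passive thermal attenuators. Here $\lambda=1/2$ and $\Lambda_-=9/16$, so the channel is blocked. Since $\lambda>N_\rr/N_\ee=3/8$, it is not degraded. The reduced noises of Proposition~\ref{p:q} give $\Lambda_->0.55$, so entangled inputs do not help either. Yet this channel and a symmetric one together carry secret messages at a positive rate, using coherent states only.

Next take single antennas with $N_\rr>N_\ee$. An i.i.d.\ circular Gaussian signal with Gaussian artificial noise achieves $f(K)-f(K_0)$, where $K_0\le K$ is the noise power. We have
\[
f'(K)=\int_0^1\Big[\frac1{K+(N_\rr+t)/|H_\rr|^2}-\frac1{K+(N_\ee+t)/|H_\ee|^2}\Big]dt .
\]
For $1\le\lambda\le(2N_\rr+1)/(2N_\ee+1)$, the second denominator has no larger mean and no smaller spread than the first. By convexity $f'\le0$, and these schemes achieve nothing. The true threshold is $(N_\rr+1)/(N_\ee+1)$, which is lower by as much as 3~dB.

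\section{Converse Derivation}\label{sec:conv}

In this section we prove Theorem~\ref{t:main}(a). A block of $n$ uses is itself a channel of the form \eqref{eq:model}, with a regular eavesdropper and the same $\cS$. It therefore suffices to prove \eqref{eq:ln} for one use. Averaging \eqref{eq:ln} over messages then gives $I(W;B^n)\le I(W;E^n)$, and Fact~\ref{f:code} gives $C(P)=0$.

\subsection{A Comparison Lemma}

The following lemma reduces a statement about all input laws to one about individual inputs.

\begin{lemma}\label{l:comp}
Fix $s\in[0,1]$. Suppose that for every Weyl polynomial $R$ on $B$ there is a bounded operator $F$ on $E$ such that, for all $x$,
\begin{equation}\label{eq:lift}
\tr\sigma_xF=\tr\rho_xR,\qquad
\tr\sigma_xFF^\dagger\le\tr\rho_x^{1-s}R\rho_x^sR^\dagger,\qquad
\tr\sigma_xF^\dagger F\le\tr\rho_x^{s}R\rho_x^{1-s}R^\dagger .
\end{equation}
Then \eqref{eq:ln} holds.
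\end{lemma}

\begin{IEEEproof}
Let $\omega$ be any input law. The left sides in \eqref{eq:lift} are linear in the state, and the right sides are concave by Fact~\ref{f:lieb}. Hence \eqref{eq:lift} also holds with $\sigma_\omega$ and $\rho_\omega$.

Put $X_\rr=\rho_\pi-\rho_\nu$ and $X_\ee=\sigma_\pi-\sigma_\nu$. For $0<t<1$, Fact~\ref{f:var} gives
\begin{align*}
Q_{\mathsf A_t}(X_\ee;\sigma_\omega)
&\ge2\R\tr X_\ee F-t\tr\sigma_\omega FF^\dagger-(1-t)\tr\sigma_\omega F^\dagger F\\
&\ge2\R\tr X_\rr R-t\tr\rho_\omega^{1-s}R\rho_\omega^sR^\dagger-(1-t)\tr\rho_\omega^sR\rho_\omega^{1-s}R^\dagger .
\end{align*}
By Fact~\ref{f:var} again, the supremum of the last line over $R$ is $Q_{\mathsf m_t}(X_\rr;\rho_\omega)$, where $\mathsf m_t=t\mathsf G_{1-s}+(1-t)\mathsf G_s$. From \eqref{eq:means},
\[
\int_0^1\frac{dt}{\mathsf m_t(u,v)}=\frac1{\mathsf L(u^{1-s}v^s,u^sv^{1-s})}\ge\frac1{\mathsf L(u,v)},
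\]
because the new pair has the same geometric mean as $(u,v)$, while $z$ is replaced by $(1-2s)z$. Integrating over $t$ yields
\[
Q_{\mathsf L}(X_\ee;\sigma_\omega)\ge Q_{\mathsf L}(X_\rr;\rho_\omega).
\]
Take $\omega=u\pi+(1-u)\nu$ and apply Fact~\ref{f:rel}.
\end{IEEEproof}

\subsection{Construction of the Estimator}

We first find a suitable linear combiner for the eavesdropper.

\begin{lemma}\label{l:T}
If the eavesdropper is regular and $s\in\cS$, there is an $n_\ee\times n_\rr$ matrix $T$ with
\begin{equation}\label{eq:T}
T^\dagger H_\ee=H_\rr,\qquad T^\dagger(N_\ee+I)T\preceq N_\rr^{[s]},\qquad T^\dagger N_\ee T\preceq N_\rr^{[1-s]} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $T^\dagger=H_\rr H_\ee^+$, where $H_\ee^+$ is the pseudoinverse. By \eqref{eq:S}, the null space of $H_\ee$ lies in that of $H_\rr$, so $T^\dagger H_\ee=H_\rr$.

Let $(Y,Z)$ be either $(N_\ee+I,N_\rr^{[s]})$ or $(N_\ee,N_\rr^{[1-s]})$. Given $\xi$, the vector $\eta=T\xi$ lies in the range of $H_\ee$. By regularity, $Y\eta=H_\ee x$ for some $x$. The Cauchy--Schwarz inequality and \eqref{eq:S} give
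\[
\eta^\dagger Y\eta=\xi^\dagger H_\rr x
\le\|Z^{1/2}\xi\|\,\|Z^{-1/2}H_\rr x\|
\le\|Z^{1/2}\xi\|\,\|Y^{-1/2}H_\ee x\|
=\|Z^{1/2}\xi\|\,\|Y^{1/2}\eta\| .
\]
Hence $\eta^\dagger Y\eta\le\xi^\dagger Z\xi$.
\end{IEEEproof}

Next put $V_N(\xi)=\exp(\xi^\dagger(N+\frac12I)\xi)\,V(\xi)$ and $\chi_\xi(\alpha)=\exp(\alpha^\dagger\xi-\xi^\dagger\alpha)$. Appendix~\ref{app:th} shows that, for $\tau=\tau(\alpha,N)$,
\begin{equation}\label{eq:two}
\tr\tau^{1-s}V_N(\xi)\,\tau^sV_N(\xi')^\dagger
=\chi_\xi(\alpha)\overline{\chi_{\xi'}(\alpha)}\,
\exp\big(\xi^\dagger N^{[s]}\xi'+\xi'^\dagger N^{[1-s]}\xi\big).
\end{equation}
In particular $\tr\tau V_N(\xi)=\chi_\xi(\alpha)$. To the Weyl polynomial $R=\sum_kc_kV_{N_\rr}(\xi_k)$ we assign
\[
F=\sum_kc_kV_{N_\ee}(T\xi_k).
\]
Since $\chi_{T\xi}(H_\ee x)=\chi_\xi(H_\rr x)$, the equality in \eqref{eq:lift} holds.

For the first inequality, let $b_k=c_k\chi_{\xi_k}(H_\rr x)$. Apply \eqref{eq:two} with exponent $s$ at the receiver and exponent $0$ at the eavesdropper:
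\begin{equation}\label{eq:diff}
\tr\rho_x^{1-s}R\rho_x^sR^\dagger-\tr\sigma_xFF^\dagger
=\sum_{k,l}b_k\bar b_l\big(e^{\Gamma_{kl}}-e^{\Gamma'_{kl}}\big),
\end{equation}
where
\[
\Gamma_{kl}=\xi_k^\dagger N_\rr^{[s]}\xi_l+\xi_l^\dagger N_\rr^{[1-s]}\xi_k,\qquad
\Gamma'_{kl}=\xi_k^\dagger T^\dagger(N_\ee+I)T\xi_l+\xi_l^\dagger T^\dagger N_\ee T\xi_k .
\]
By \eqref{eq:T}, each of $\Gamma'$ and $\Gamma-\Gamma'$ is a Gram matrix plus the transpose of a Gram matrix. Both are thus positive semidefinite. By the Schur product theorem, so is the matrix with entries
\[
e^{\Gamma_{kl}}-e^{\Gamma'_{kl}}=\sum_{i\ge0,\ j\ge1}\frac{(\Gamma'_{kl})^i(\Gamma_{kl}-\Gamma'_{kl})^j}{i!\,j!} .
\]
Hence \eqref{eq:diff} is nonnegative.

Finally, $V(\xi)^\dagger=V(-\xi)$, so the operator assigned to $R^\dagger$ is $F^\dagger$. The first inequality for $R^\dagger$ is the second inequality for $R$. Lemma~\ref{l:comp} now completes the proof of Theorem~\ref{t:main}(a).

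\section{Parity Code Analysis}\label{sec:ach}

In this section we prove Theorem~\ref{t:main}(b). We hide one bit in the product of the phases of $d$ weak QPSK symbols, and show that the receiver's information about it has the larger exponent in $d$. Inner codes and high-order perturbations have been used before to improve on i.i.d.\ or Gaussian inputs; see, e.g., \cite{SRS,AZ,Mele}.

\subsection{Choice of Beams}

Suppose $\cS=\emptyset$. Then the block-diagonal matrix
\[
\Theta(s)=\big(J_\rr(s)-J_\ee(0)\big)\oplus\big(J_\rr(1-s)-J_\ee(1)\big)
\]
has a positive eigenvalue for every $s\in[0,1]$. For a density matrix $\Omega$, the function $\tr\Omega\Theta(s)$ is linear in $\Omega$. It is convex in $s$, being a constant plus a nonnegative combination of exponentials. By the minimax theorem, a single $\Omega$ makes it positive for all $s$.

Write the two diagonal blocks of $\Omega$ as $\sum_{i=1}^{\Nt}v_iv_i^\dagger$ and $\sum_{i=1}^{\Nt}w_iw_i^\dagger$. Put
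\[
\Phi_\rr(s)=\sum_i\big[v_i^\dagger J_\rr(s)v_i+w_i^\dagger J_\rr(1-s)w_i\big],
\]
and define $\Phi_\ee$ likewise. Then $\Phi_*:=\min_{0\le s\le1}\Phi_\rr(s)>\Phi_\ee(0)$. By continuity we can fix $\gamma\in(0,\frac12]$ with
\begin{equation}\label{eq:gap}
\Phi_\ee(\gamma)<\Phi_* .
\end{equation}

\subsection{The Code}

For $\zeta\in\{\pm1,\pm\mathrm i\}$, let $x(\zeta)$ be the following symbol of $2\Nt$ channel uses:
\[
x(\zeta)=\varepsilon\,(\zeta v_1,\dots,\zeta v_{\Nt},\ \bar\zeta w_1,\dots,\bar\zeta w_{\Nt}).
\]
Let $\rho_0,\sigma_0$ be the outputs for the zero symbol, and put
\[
\Delta_\rr=\tfrac14\sum_\zeta\bar\zeta\,\rho_{x(\zeta)},\qquad
\Delta_\ee=\tfrac14\sum_\zeta\bar\zeta\,\sigma_{x(\zeta)} .
\]

Let $U$ be uniform on $\{\pm1\}$. With probability $\frac12$ the sender transmits $d$ zero symbols. Otherwise it transmits $x(\zeta_1),\dots,x(\zeta_d)$, with the phases drawn from the law $4^{-d}(1+U\R(\zeta_1\cdots\zeta_d))$. Given $U$, the output states are
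\begin{equation}\label{eq:states}
\bar\rho+\tfrac12U\R\Delta_\rr^{\otimes d}\qquad\text{and}\qquad\bar\sigma+\tfrac12U\R\Delta_\ee^{\otimes d},
\end{equation}
where $\bar\rho$ and $\bar\sigma$ are the averages. Note that $\bar\sigma\succeq\frac12\sigma_0^{\otimes d}$, and that $\bar\rho\to\rho_0^{\otimes d}$ in trace norm as $\varepsilon\to0$.

We need the following expansion, proved in Appendix~\ref{app:th}.

\begin{lemma}\label{l:exp}
For one mode, with $\tau=\tau(0,N)$ and $0\le s\le1$,
\[
\tau(\alpha,N)=\tau+\frac{\alpha a^\dagger\tau+\bar\alpha\,\tau a}{N+1}+O(|\alpha|^2),
\]
both in trace norm and in the norm $Q_{\mathsf G_s}(\cdot\,;\tau)^{1/2}$. The values of $Q_{\mathsf G_s}(\cdot\,;\tau)$ at $a^\dagger\tau/(N+1)$ and $\tau a/(N+1)$ are $1/N^{[s]}$ and $1/N^{[1-s]}$, respectively.
\end{lemma}

Choose receiver modes that diagonalize $N_\rr$, so that each $\rho_{x(\zeta)}$ is a product over modes $k$. Let $N_k$ be the noise level of mode $k$, and let $\alpha_k$ be the corresponding component of $H_\rr v_i$ or $H_\rr w_i$. Both norms in Lemma~\ref{l:exp} are multiplicative on tensor products, and $\sum_\zeta\bar\zeta=\sum_\zeta\bar\zeta^2=0$. Therefore
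\[
\Delta_\rr=\varepsilon\delta+O(\varepsilon^2),\qquad \delta=\sum_k\delta_k,\qquad
\delta_k=\begin{cases}\alpha_ka_k^\dagger\rho_0/(N_k+1)&\text{in the first $\Nt$ uses},\\
\bar\alpha_k\rho_0a_k/(N_k+1)&\text{in the last $\Nt$ uses}.\end{cases}
\]
In the photon-number basis, the matrices $\delta_k$ have disjoint supports. Hence $Q_{\mathsf G_s}(\delta;\rho_0)=\Phi_\rr(s)$. The same argument at the eavesdropper gives
\begin{equation}\label{eq:elim}
\lim_{\varepsilon\to0}\varepsilon^{-2}Q_{\mathsf G_\gamma}(\Delta_\ee;\sigma_0)=\Phi_\ee(\gamma).
\end{equation}

\subsection{The Eavesdropper's Information}

For the rest of this section, $B$ and $E$ denote the outputs for the whole block. We have
\[
I(U;E)\le\tfrac14Q_{\mathsf L}(\R\Delta_\ee^{\otimes d};\bar\sigma)
\le\tfrac12Q_{\mathsf L}(\Delta_\ee^{\otimes d};\sigma_0^{\otimes d})
\le\frac1{4\gamma}\,Q_{\mathsf G_\gamma}(\Delta_\ee;\sigma_0)^d .
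\]
The first step is Fact~\ref{f:rel} applied to \eqref{eq:states}. The second uses \eqref{eq:anti}, the triangle inequality and the symmetry of $\mathsf L$. The third uses $\mathsf L\ge\int_0^{2\gamma}\mathsf G_t\,dt\ge2\gamma\mathsf G_\gamma$, which holds because $\mathsf G_t$ is convex in $t$. With \eqref{eq:elim},
\begin{equation}\label{eq:eve}
\limsup_{\varepsilon\to0}\varepsilon^{-2d}I(U;E)\le\Phi_\ee(\gamma)^d/(4\gamma).
\end{equation}

\subsection{The Receiver's Information}

Let the receiver measure a bounded Hermitian operator $R$, with outcome $Y$. For any real $c$, Pinsker's inequality gives
\[
I(U;B)\ge\tfrac12\mathbb E\big[\mathbb E[U|Y]^2\big]\ge c\,\mathbb E[UY]-\tfrac12c^2\,\mathbb E[Y^2].
\]
Take $c=\varepsilon^d/2$, use \eqref{eq:states}, let $\varepsilon\to0$, and then optimize over $R$:
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2d}I(U;B)
\ge\tfrac18\sup_R\big\{2\tr(R\R\delta^{\otimes d})-\tr\rho_0^{\otimes d}R^2\big\}
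=\tfrac18Q_{\mathsf A_{1/2}}(\R\delta^{\otimes d};\rho_0^{\otimes d}).
\]

Consider the number of photons in the first $\Nt$ uses of a symbol minus the number in the last $\Nt$. The operator $\delta$ raises it by one. Thus $\delta^{\otimes d}$ and its adjoint have disjoint supports. With $p_i$ the eigenvalues of $\rho_0^{\otimes d}$,
\[
Q_{\mathsf A_{1/2}}(\R\delta^{\otimes d};\rho_0^{\otimes d})=\sum_{i,j}\frac{|(\delta^{\otimes d})_{ij}|^2}{p_i+p_j}\ge\frac{Z_d}2,
\qquad Z_d:=\sum_{i,j}\frac{|(\delta^{\otimes d})_{ij}|^2}{\max(p_i,p_j)} .
\]

On the support of $\delta_k$, the ratio of the column eigenvalue of $\rho_0$ to the row eigenvalue is a constant $e^{z_k}$, with $z_k=\pm\ell(N_k)$. Put $q_k=Q_{\mathsf G_0}(\delta_k;\rho_0)$ and discard the $k$ with $q_k=0$. Then
\[
\Phi_\rr(s)=\sum_kq_ke^{sz_k},\qquad
Z_d=\sum_{k_1,\dots,k_d}q_{k_1}\cdots q_{k_d}\min\big(1,e^{z_{k_1}+\dots+z_{k_d}}\big).
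\]
As in Chernoff's theorem, group the sequences by their type $(t_k)$. This gives
\[
\lim_{d\to\infty}\frac1d\ln Z_d
=\max_{(t_k)}\min_{0\le s\le1}\sum_kt_k\Big(\ln\frac{q_k}{t_k}+sz_k\Big)
=\min_{0\le s\le1}\ln\sum_kq_ke^{sz_k}=\ln\Phi_* .
\]
The exchange is valid because the objective is concave in $(t_k)$ and affine in $s$.

By \eqref{eq:gap}, we can fix $d$ with $Z_d/16>\Phi_\ee(\gamma)^d/(4\gamma)$. By \eqref{eq:eve}, $I(U;B)>I(U;E)$ for all small $\varepsilon$. The power constraint also holds for small $\varepsilon$, so Fact~\ref{f:code} gives $C(P)>0$.

\section{Consequences of the Criterion}\label{sec:cons}

\subsection{Proof of Corollaries~\ref{c:white} and~\ref{c:large}}

As $s$ varies, $w=N_\rr^{[s]}$ ranges over $[N_\rr,N_\rr+1]$, and $N_\rr^{[1-s]}=N_\rr(N_\rr+1)/w$. Thus $s\in\cS$ if and only if
\[
\lambda(N_\ee+1)\le w\le\frac{N_\rr(N_\rr+1)}{\lambda N_\ee} .
\]
Such a $w$ exists if and only if
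\[
\lambda(N_\ee+1)\le N_\rr+1,\qquad \lambda^2N_\ee(N_\ee+1)\le N_\rr(N_\rr+1),\qquad \lambda N_\ee\le N_\rr+1 .
\]
The third condition follows from the first, which proves Corollary~\ref{c:white}.

In Corollary~\ref{c:large}, $\lambda=\infty$ almost surely if $n_\ee<\Nt$. Otherwise $\lambda=H_\rr(H_\ee^\dagger H_\ee)^{-1}H_\rr^\dagger$ is distributed as the ratio of independent gamma variables with shapes $\Nt$ and $n_\ee-\Nt+1$. So, as in \cite{KW1}, $\lambda$ tends in probability to $1/(\beta-1)$ for $\beta>1$, and to infinity for $\beta\le1$. Corollary~\ref{c:white} then applies.

\subsection{Proof of Theorem~\ref{t:par}}

For channels in parallel all matrices are block diagonal, so $\cS$ is the intersection of the individual intervals. Part (a) follows from Theorem~\ref{t:main}.

A symmetric channel has $\cS=\{0\}$. A degraded channel in parallel with a symmetric one is degraded, and hence blocked. By (a), a degraded channel therefore has $0\in\cS$.

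Conversely, let $0\in\cS$. Take $T$ from Lemma~\ref{l:T} and put $Y=N_\rr-T^\dagger N_\ee T$. By \eqref{eq:T}, $Y\succeq0$ and $Y\succeq T^\dagger T-I$. These are the complete positivity conditions \cite[Ch.~12]{Hol} for the Gaussian channel $\tau(\alpha,N)\mapsto\tau(T^\dagger\alpha,T^\dagger NT+Y)$, which maps $\sigma_x$ to $\rho_x$. The last assertion of (b) now follows from (a).

\subsection{Proof of Proposition~\ref{p:q}}

Heterodyne detection of $|x\rangle$ gives $y\sim\CN(x,I)$. Preparing $\tau(Hy,N-HH^\dagger)$ then gives $\tau(Hx,N)$ on average. A quantum channel is determined by its action on coherent states, so both links factor through heterodyne detection in this way.

Any quantum encoder followed by heterodyne detection is a stochastic encoder for the reduced channel, of power at most $P+\Nt$. It has the same error probability and the same leakage. Since the reduced channel is blocked, no positive rate is achievable.

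\section{Secrecy Capacity Derivation}\label{sec:cap}

\subsection{Proof of Theorem~\ref{t:cap}}

Let $0\preceq K_0\preceq K'$ with $\tr K'\le P$. Send $U\sim\CN(0,K'-K_0)$ plus independent artificial noise $\CN(0,K_0)$. Quantize $U$ finely toward the origin, and use the continuity of entropy on sets of bounded energy \cite[Ch.~11]{Hol}. Fact~\ref{f:code} then gives
\begin{equation}\label{eq:an}
C(P)\ge f(K')-f(K_0).
\end{equation}
In particular $C(P)\ge f(K)$.

For the converse we enhance the receiver, following Liu and Shamai \cite{LS}. We then compare relative entropies to a Gaussian reference, as is done in \cite{Pir}. Give the receiver $\Nt$ extra antennas with gain matrix $(M/\ell(N_\rr))^{1/2}$ and noise level $N_\rr$, and mark the enhanced quantities by a tilde. Since $MK=0$,
\begin{equation}\label{eq:tilde}
\tilde f(K)=f(K),\qquad\nabla\tilde f(K)=\nabla f(K)+M=\mu I .
\end{equation}

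By \eqref{eq:enh}, $\lamax(H_\ee^\dagger H_\ee,\tilde H_\rr^\dagger\tilde H_\rr)\le1/\Lambda_+$. This is the condition of Corollary~\ref{c:white} with the two terminals exchanged. Theorem~\ref{t:main}(a) therefore gives
\begin{equation}\label{eq:rev}
D(\sigma_\pi\|\sigma_\nu)\le D(\tilde\rho_\pi\|\tilde\rho_\nu)
\end{equation}
for all laws and blocklengths. It follows that $I(x^n;E^n|W)\le I(x^n;\tilde B^n|W)$. All terms are finite under the power constraint, so
\[
I(W;B^n)-I(W;E^n)\le I(W;\tilde B^n)-I(W;E^n)\le I(x^n;\tilde B^n)-I(x^n;E^n).
\]

Let $\pi$ be the law of $x^n$, let $\bar K=\frac1n\sum_t\mathbb E\,x(t)x(t)^\dagger$, and let $\nu$ be i.i.d.\ $\CN(0,K)$. By \eqref{eq:logtau},
\[
I(x^n;E^n)+D(\sigma_\pi\|\sigma_\nu)=n\big[f_\ee(K)+\tr\nabla f_\ee(K)(\bar K-K)\big],
\]
and the same identity holds for $\tilde B^n$. Subtract, and use \eqref{eq:tilde}, \eqref{eq:rev} and \eqref{eq:kkt}:
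\[
I(x^n;\tilde B^n)-I(x^n;E^n)\le n\big[f(K)+\mu\tr(\bar K-K)\big]\le nf(K).
\]
Fact~\ref{f:code} gives $C(P)\le f(K)$.

Finally, let $N_\rr=N_\ee=N$, so that $\Lambda_+=1$, and suppose \eqref{eq:enh} fails along a unit vector $w$. In \eqref{eq:an} take $K_0=\varepsilon ww^\dagger$ and $K'=(1-\varepsilon/P)K+K_0$. By \eqref{eq:kkt}, the rate is
\[
f(K)-\varepsilon\,w^\dagger\big[M+\ell(N)(H_\rr^\dagger H_\rr-H_\ee^\dagger H_\ee)\big]w+o(\varepsilon),
\]
which exceeds $f(K)$ for small $\varepsilon>0$.

\subsection{Proof of Corollary~\ref{c:miso}}

We verify \eqref{eq:kkt} and \eqref{eq:enh} for $K=P\psi\psi^\dagger$. Put
\[
P_\rr=P|h^\dagger\psi|^2,\quad P_\ee=P\|H_\ee\psi\|^2,\quad
\ell_0=\ell(N),\quad\ell_\rr=\ell(N+P_\rr),\quad\ell_\ee=\ell(N+P_\ee).
\]
Since $\lambda>1$, we have $r:=P_\ee/P_\rr<1$. Let $u=H_\ee^\dagger H_\ee\psi/\|H_\ee\psi\|$, with $u=0$ if $P_\ee=0$. Then $H_\ee^\dagger H_\ee-uu^\dagger$ is positive semidefinite and annihilates $\psi$.

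Stationarity of \eqref{eq:beam} on the unit sphere gives $M_0\psi=0$, where
\[
M_0=\mu I-\ell_\rr hh^\dagger+\ell_\ee uu^\dagger,\qquad \mu P=\ell_\rr P_\rr-\ell_\ee P_\ee .
\]
Here $\mu>0$, because $t\ell(N+t)$ increases with $t$. Every vector has the form $c\psi+w$ with $w\perp h$, and on it the quadratic form of $M_0$ equals $\mu\|w\|^2+\ell_\ee|u^\dagger w|^2\ge0$. Direct computation gives $M=M_0+\ell_0(H_\ee^\dagger H_\ee-uu^\dagger)$. Hence \eqref{eq:kkt} holds.

Condition \eqref{eq:enh} reads $M_0+\ell_0(hh^\dagger-uu^\dagger)\succeq0$. Evaluating on $c\psi+w$ and minimizing over $c$, it becomes
\begin{equation}\label{eq:w}
\mu\|w\|^2\ge\Big(\frac{\ell_0}{1-r}-\ell_\ee\Big)|u^\dagger w|^2\qquad\text{for all }w\perp h .
\end{equation}
This is trivial if $P_\ee=0$. Otherwise $w^\dagger M_0\psi=0$ and $|w^\dagger\psi|\le\|w\|\sin\theta$ give
\[
|u^\dagger w|^2\le\frac{\mu^2P\sin^2\theta}{\ell_\ee^2P_\ee}\,\|w\|^2 .
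\]
Write $\varphi=1/\ell$, with the same subscripts. Substituting for $\mu P$, we see that \eqref{eq:w} holds if
\begin{equation}\label{eq:sin}
\sin^2\theta\cdot\frac{\varphi_\ee-r\varphi_\rr}{(1-r)\varphi_0}\cdot\frac{\varphi_\ee-(1-r)\varphi_0}{r\varphi_\rr}\le1 .
\end{equation}

Now $\varphi(t)=\mathsf L(t+1,t)\le t+\frac12$. Its derivative
\[
\varphi'(t)=\frac{\varphi(t)^2}{t(t+1)}=\Big(\frac{\sinh(\ell(t)/2)}{\ell(t)/2}\Big)^2
\]
is at least one and decreases with $t$. Hence $t+\frac12-\varphi(t)$ is nonnegative and nonincreasing, which gives $\varphi_\ee-r\varphi_\rr\le(1-r)(N+\frac12)$. Also,
\[
\varphi_\ee-(1-r)\varphi_0\le r\varphi_0+\varphi'(N)\,rP_\rr\le r\varphi'(N)(\varphi_0+P_\rr)\le r\varphi'(N)\varphi_\rr .
\]
The two fractions in \eqref{eq:sin} are positive, so their product is at most $(N+\frac12)\varphi'(N)/\varphi_0=\sinh\ell_0/\ell_0$. Thus the hypothesis on $\theta$ implies \eqref{eq:enh}.

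\section{Concluding Remarks}\label{sec:end}

For classical Gaussian arrays, blocking the receiver and simulating the receiver are the same thing. At the quantum limit they differ, and the interval $\cS$ decides both questions, as well as what happens when channels are combined.

Three problems remain. For an eavesdropper who is not regular, we have only the sufficient condition for positive capacity in Theorem~\ref{t:main}(b). For nonclassical transmitters, Theorem~\ref{t:main}(b) and Proposition~\ref{p:q} bracket the threshold without locating it. Finally, we have not evaluated positive capacities outside condition \eqref{eq:enh}. The parity code establishes positivity only, and its rate near the threshold is very small.

\appendices

\section{Facts~\ref{f:var}, \ref{f:rel} and~\ref{f:code} in Infinite Dimensions}\label{app:facts}

\emph{Fact~\ref{f:var}.} Completing the square in each entry shows that the supremum is at most $Q_{\mathsf m}$. Finite sections of the matrix $X_{ij}/\mathsf m(p_i,p_j)$ approach this value. They are Hermitian when $\mathsf m$ is symmetric.

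The Weyl polynomials form an irreducible unital $*$-algebra. By Kaplansky's density theorem, every bounded $R$ is the strong-$*$ limit of a bounded net of them. The objective is continuous along such nets, because $\sum\mathsf m(p_i,p_j)|Y_{ij}|^2\le\tr\rho(YY^\dagger+Y^\dagger Y)$ for every bounded $Y$.

\emph{Fact~\ref{f:rel}.} In finite dimensions the identity is Taylor's formula for $u\mapsto D(u\rho+(1-u)\rho'\|\rho')$. In general, let $\Pi_k$ project onto at most $k$ photons. The channel
\[
\mathcal T_k(\rho)=\Pi_k\rho\Pi_k+\tr[(I-\Pi_k)\rho]\,|0\rangle\langle0|
\]
has finite-dimensional output, and $\mathcal T_k(\rho)\to\rho$ in trace norm.

By Fact~\ref{f:var}, $Q_{\mathsf A_t}$ is lower semicontinuous. By the Schwarz inequality for completely positive maps, it does not increase under channels. Relative entropy has the same two properties. The truncated values of $D$ and $Q_{\mathsf A_t}$ therefore converge to the true values without exceeding them. Fatou's lemma carries this through the integrals over $t$ and $u$, which proves the identity. The inequality follows from \eqref{eq:anti} with $c=1-u$.

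\emph{Fact~\ref{f:code}.} The converse follows from Fano's inequality and the Holevo bound. For the direct part, treat $k$ uses as one letter. Draw $e^{nR'}$ i.i.d.\ $U$-codewords for each of $e^{nR}$ messages, with $R+R'<I(U;B)$ and $R'$ just below $I(U;E)$ (or zero if $I(U;E)=0$).

Truncation by $\mathcal T_j$ with large $j$ loses arbitrarily little information. By the random coding theorem for classical--quantum channels \cite{Hol}, the receiver can therefore decode the codeword, and the eavesdropper can do so given $W$. On average over codebooks, $I(W;E^n)\le nI(U;E)-nR'+o(n)$. The power constraint is met by the law of large numbers and a vanishing fraction of silence.

\section{Derivation of \eqref{eq:two} and Lemma~\ref{l:exp}}\label{app:th}

We have $\tau(\alpha,N)=V(\alpha)\tau(0,N)V(\alpha)^\dagger$ and $V(\alpha)^\dagger V(\xi)V(\alpha)=\chi_\xi(\alpha)V(\xi)$. After diagonalizing $N$, it therefore suffices to prove \eqref{eq:two} for one mode and $\alpha=0$.

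For imaginary $s$, \eqref{eq:logtau} gives $\tau^{-s}V(\xi)\tau^s=V(e^{s\ell(N)}\xi)$. The relations
\[
V(\xi)V(\eta)=e^{(\xi\bar\eta-\bar\xi\eta)/2}V(\xi+\eta),\qquad\tr\tau V(\xi)=e^{-(N+1/2)|\xi|^2}
\]
show that the left side of \eqref{eq:two} equals
\[
\exp\big((N+1)e^{-s\ell(N)}\bar\xi\xi'+Ne^{s\ell(N)}\xi\bar\xi'\big),
\]
which is the right side. Both sides are analytic for $0<\R s<1$ and continuous up to the boundary, so they agree on $[0,1]$.

For Lemma~\ref{l:exp}, the normally ordered form of the thermal state gives, entry by entry in the number basis,
\[
\tau(\alpha,N)=e^{-|\alpha|^2/(N+1)}\sum_{j,k\ge0}\frac{\alpha^j\bar\alpha^k}{j!\,k!\,(N+1)^{j+k}}\,a^{\dagger j}\tau a^k .
\]
With $q=N/(N+1)$,
\[
Q_{\mathsf G_s}(a^{\dagger j}\tau a^k;\tau)=j!\,k!\;q^{-js-k(1-s)}\sum_{l\ge0}\binom{l+j}{j}\binom{l+k}{k}(1-q)q^l .
\]
The cases $(j,k)=(1,0)$ and $(0,1)$ give the two stated values.

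Choose $b>0$ with $(1+b)^2q<1$. Since $\binom{l+j}{j}\le(1+b)^{l+j}b^{-j}$, the last display is at most $c^{j+k+1}j!\,k!$ for a constant $c$. The series for $\tau(\alpha,N)$ therefore converges absolutely in the norm $Q_{\mathsf G_s}^{1/2}$, which gives the expansion. This norm dominates the trace norm, because $\|\tau^{s/2}Y\tau^{(1-s)/2}\|_1\le\|Y\|_2$ by H\"older's inequality.

\end{document}
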